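\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\gE}{\gamma_{\mathrm E}}
\newcommand{\eps}{\epsilon}
\newcommand{\Li}{\operatorname{Li}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\aeff}{a_{\mathrm{eff}}}

\title{Non-factorizable electroweak corrections to pp$\to$WW$\to$~4~leptons in double-pole approximation at two loops and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We calculate the virtual non-factorizable corrections to W-boson pair production with leptonic decays beyond one loop, with full dependence on both W virtualities and on all angles. Multi-photon exchange is obtained to all orders in $\alpha$, and light-fermion loops are included to give the complete two-loop correction factor. The results are one-dimensional integrals over polylogarithms. We extend them to any number of resonances and give closed all-order forms near threshold and at high energies.
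\end{abstract}

\section{Introduction}

W-boson pairs are produced so copiously at the Large Hadron Collider (LHC) that tests of the triple gauge couplings depend on the accuracy of the Standard Model prediction. The same holds for the control of the continuum underneath the signal $\mathrm H\to\mathrm{WW}^\star$. Since the measurements are made on the decay leptons, higher-order corrections are needed for the four-lepton final state.

The QCD corrections are known at next-to-next-to-leading order (NNLO)~\cite{nnlo}. Electroweak (EW) corrections at next-to-leading order (NLO) were first obtained for stable W bosons~\cite{onshell}. Billoni, Dittmaier, J\"ager and Speckner~\cite{BDJS} included decays and off-shell effects by treating the virtual corrections in the {\em double-pole approximation} (DPA) of Ref.~\cite{racoon}. The full off-shell NLO EW calculation followed~\cite{full} and has been combined with NNLO QCD~\cite{matrix}.

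A two-loop EW calculation with six external fermions is out of reach, so that the DPA is the natural route to the next order. It requires on-shell amplitudes and the {\em non-factorizable} corrections, which link production and decays by soft photons. At one loop the latter are known for W pairs~\cite{nf1} and for any number of resonances~\cite{DS}. Chapovsky, Khoze, Signer and Stirling~\cite{CKSS} wrote the multi-photon terms as unevaluated multi-loop integrals and estimated the decay--decay interference at high energies. Jadach, P{\l}aczek and Skrzypek~\cite{JPS} extended soft-photon exponentiation of the Yennie--Frautschi--Suura type~\cite{YFS} to charged resonances. To our knowledge, explicit calculations beyond one loop at general kinematics exist only for a single resonance. They cover $\mathcal O(\alpha_{\mathrm s}\alpha)$~\cite{DHS} and, in recent work of Ahmadova, Buonocore, Grazzini and Savoini~\cite{ABGS}, $\mathcal O(\alpha^2)$. These authors also propose an all-order formula for one resonance, and they leave the case of several resonances open.

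In this paper we solve that case for photonic corrections. The main results are the all-order formulas \eqref{eq:bare} and \eqref{eq:allorder} and the complete two-loop factor \eqref{eq:F2}. We use the fact that abelian soft corrections exponentiate in position space. This is standard in heavy-particle effective theory~\cite{Grozin}, and an integral over the lifetime was used for a single neutral resonance long ago~\cite{GPS}. The new ingredient is the exponent for two independent lifetimes, which we evaluate exactly in dimensional regularization.

\section{Soft-photon exchange in four-lepton production}

This section defines the non-factorizable correction factor, writes it as an average over the two W lifetimes, and evaluates the required integrals.

\subsection{Factorizable and non-factorizable contributions}

We consider the partonic process
\begin{equation}
q(p)\,\bar q(\bar p)\to \mathrm W^+(k_1)\,\mathrm W^-(k_2)\to\nu_\mu\,\mu^+(q_1)\;\mathrm e^-(q_2)\,\bar\nu_{\mathrm e}
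\end{equation}
with massless external fermions in $d=4-2\eps$ dimensions. The quark has charge $Q_q$, and the W bosons have charges $Q_1=-Q_2=1$, mass $M$ and width $\Gamma$. The $\gamma\gamma$ channel is obtained for $Q_q=0$, and $\mathrm e^+\mathrm e^-$ annihilation for $Q_q=-1$. Off-shell momenta enter only through
\begin{equation}
K_j=k_j^2-M^2+\ri M\Gamma,\qquad \delta_j=\frac{K_j}{2M},\qquad j=1,2.
\end{equation}
Everywhere else the momenta are projected on shell. We set $u_j=k_j/M$ and $n_j=2q_j/M$, so that $u_j^2=u_j\cdot n_j=1$ and $n_j^2=0$. The W velocity is $\beta=(1-4M^2/\hat s)^{1/2}$, and the DPA requires $|K_j|\ll\beta^2M^2$.

We take from the literature the separation of hard and soft modes at leading power in $K_j/M^2$~\cite{CKSS,BCSZ}. It states that, to all orders,
\begin{equation}
\cM_{\mathrm{DPA}}=F\;\frac{1}{K_1K_2}\sum_{\mathrm{pol}}\cM^{q\bar q\to\mathrm{WW}}\,\cM^{\mathrm W^+\to\nu_\mu\mu^+}\,\cM^{\mathrm W^-\to\mathrm e^-\bar\nu_{\mathrm e}} .
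\label{eq:fact}
\end{equation}
The three on-shell amplitudes contain the factorizable corrections. The non-factorizable factor $F$ is the sum of all soft diagrams, normalized to one at lowest order. In these diagrams a W boson carrying soft momentum $l$ has the propagator $\ri/(\delta_j+u_j\cdot l)$, and the W bosons and external fermions couple eikonally. Soft photons, gluons and light fermions interact as in QED and QCD. As in Ref.~\cite{ABGS}, heavy particles are decoupled, and we treat the light fermions as massless. At one loop, $2\operatorname{Re}(F-1)$ is the virtual non-factorizable correction that enters Ref.~\cite{BDJS}, here in dimensional regularization.

\subsection{Non-factorizable corrections beyond NLO}

Let photons with momenta $l_1,\dots,l_m$ leave the W line $j$ in this order, and let a total momentum $l_0$ leave its decay lepton. Writing each W propagator as an integral over an interval of proper time gives
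\begin{equation}
\prod_{i=0}^{m}\frac{\ri}{\delta_j+u_j\cdot(l_0+l_{i+1}+\dots+l_m)}
=\int_0^\infty\!\rd\tau\,\re^{\ri\tau(\delta_j+u_j\cdot l_0)}\!\!\int\limits_{0<s_1<\dots<s_m<\tau}\prod_{i=1}^m\rd s_i\,\re^{\ri s_iu_j\cdot l_i}.
\end{equation}
The sum over the orderings of the photons removes the ordering of the $s_i$. The phase $\re^{\ri\tau u_j\cdot l_0}$ moves the starting point of the eikonal lepton line to $\tau u_j$. At fixed lifetimes $\tau_1,\tau_2$ the photons therefore couple to a conserved classical current $J$. Its quark lines end at the origin. The charge $Q_j$ runs along the {\em segment} from $0$ to $\tau_ju_j$, and then along the {\em ray} $\tau_ju_j+\lambda n_j$ with $\lambda>0$. Hence
\begin{equation}
F=\langle\re^{w}\rangle,\qquad
\langle f\rangle\equiv(-\ri\delta_1)(-\ri\delta_2)\int_0^\infty\!\rd\tau_1\,\rd\tau_2\;\re^{\ri(\delta_1\tau_1+\delta_2\tau_2)}f(\tau_1,\tau_2),
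\label{eq:average}
\end{equation}
where $\re^w$ is the vacuum expectation value of the corresponding Wilson lines.

The exponent $w$ consists of a purely gluonic part and of connected correlators with at least one photon attached to $J$. Gluons attach only to the quark lines, so the gluonic part is scaleless and vanishes. The correlators $\gamma\mathrm g$ and $\gamma\gamma\mathrm g$ vanish by colour conservation, and $\gamma$, $\gamma\gamma\gamma$ and $\gamma\mathrm{gg}$ by Furry's theorem. Correlators with four or more legs start at the orders $\alpha^4$, $\alpha^2\alpha_{\mathrm s}^2$ and $\alpha\alpha_{\mathrm s}^3$. It follows that $w$ is given by the exchange of one dressed photon at all orders $\alpha^m\alpha_{\mathrm s}^n$ with $m+n\le3$. Without closed fermion loops, one-photon exchange is exact.

Longitudinal terms drop out because $J$ is conserved. The dressing then replaces $\alpha/\pi$ by the effective coupling
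\begin{equation}
\aeff(L)=\sum_{n\ge0}d_n\,\re^{n\eps L},\qquad L=\ln\frac{\mu^2}{-l^2-\ri0},
\end{equation}
where $d_n$ comes from the $n$-loop massless photon propagator. With the $\overline{\mathrm{MS}}$ coupling $a=\alpha(\mu)/\pi$, and $b=\frac13\sum_fN_{\mathrm c}^fQ_f^2$ summed over the light fermions, we have $d_0=a(1+ab/\eps+\dots)$ and
\begin{equation}
d_1=-6b\,d_0^2\,\frac{\re^{\gE\eps}\,\Gamma(\eps)\,\Gamma(2-\eps)^2}{\Gamma(4-2\eps)}
=-b\,d_0^2\left[\frac1\eps+\frac53+\Big(\frac{28}9-\frac{\zeta_2}2\Big)\eps+\mathcal O(\eps^2)\right].
\label{eq:d1}
\end{equation}
We transform to position space by means of
\begin{equation}
\int\!\frac{\rd^dl}{(2\pi)^d}\,\frac{-\ri\,\re^{-\ri l\cdot X}}{(-l^2-\ri0)^{1+\rho}}
=\frac{\Gamma(1-\eps-\rho)}{4^{1+\rho}\,\pi^{2-\eps}\,\Gamma(1+\rho)}\,(-X^2+\ri0)^{\eps+\rho-1}.
\end{equation}
Including the $\overline{\mathrm{MS}}$ factor $(\mu^2\re^{\gE}/4\pi)^\eps$, we obtain
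\begin{equation}
w=\sum_{n\ge0}d_n\,N(\eps,n\eps)\,\hat\Omega\big((n+1)\eps\big),\qquad
N(\eps,\rho)=\re^{-\gE(\eps+2\rho)}\,\frac{\Gamma(1-\eps-\rho)}{\Gamma(1+\rho)},
\label{eq:w}
\end{equation}
where $\hat\Omega(\eta)=(\ri\mu\re^{\gE}/2)^{2\eta}\,\Omega(\eta)$ and
\begin{equation}
\Omega(\eta)=-\frac12\int\rd^dX\,\rd^dX'\;J(X)\cdot J(X')\,\big[(X-X')^2-\ri0\big]^{\eta-1}.
\label{eq:Omdef}
\end{equation}
All dependence on the kinematics and the lifetimes is contained in the one function $\Omega(\eta)$.

\subsection{Building blocks of the exponent}

As usual, each contribution to Eq.~\eqref{eq:Omdef} is defined by analytic continuation in $\eta$. The integrals over one and two light-like rays are
\begin{align}
\int_0^\infty\!\rd\lambda\,(Z+2v\lambda)^{\eta-1}&=-\frac{Z^\eta}{2\eta v},
\label{eq:ray1}\\
\chi\int_0^\infty\!\rd\lambda\,\rd\lambda'\,(Z+2v_1\lambda+2v_2\lambda'+2\chi\lambda\lambda')^{\eta-1}&=Z^\eta\,h(\xi),\qquad \xi=\frac{2v_1v_2}{\chi Z}.
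\label{eq:ray2}
\end{align}
The second line follows from the first and the substitution $\lambda'=Z\sigma/(2v_2)$, which give
\begin{align}
h(\xi)&=-\frac1{2\eta}\int_0^\infty\!\rd\sigma\,\frac{(1+\sigma)^\eta}{\sigma+\xi}
=\frac1{2\eta^2}-\frac1{2\eta}\int_0^1\!\rd t\,\frac{t^{-\eta}\,(1-\xi)}{1-(1-\xi)t}\nonumber\\
&=-\frac12\sum_{m\ge0}\eta^{m-2}\cL_m(\xi),\qquad \cL_0=-1,\qquad\cL_m(\xi)=\Li_m(1-\xi)\quad(m\ge1).
\label{eq:h}
\end{align}
Here we added and subtracted the integral at $\xi=1$ and set $t=1/(1+\sigma)$. Pairs of rays with a common origin are scaleless. Three classes of contributions remain.

If both ends of the photon lie on line $j$, the segment--segment and segment--ray terms give
\begin{equation}
-\frac12\int_0^{\tau_j}\!\rd s\,\rd s'\,|s-s'|^{2\eta-2}-\int_0^{\tau_j}\!\rd s\int_0^\infty\!\rd\lambda\,(s^2+2s\lambda)^{\eta-1}=\tau_j^{2\eta}S,
\quad S=\frac1{2\eta(1-2\eta)}+\frac1{4\eta^2}.
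\label{eq:self}
\end{equation}

If the photon connects line $j$ to the point $-\lambda'p$ on the quark line, the squared distance is $s^2+2s\lambda'\,p\cdot u_j$ for the segment. For the ray it is $\tau_j^2+2\tau_j\lambda+2\tau_j\lambda'\,p\cdot u_j+2\lambda\lambda'\,p\cdot n_j$. Equations~\eqref{eq:ray1} and \eqref{eq:ray2} yield
\begin{equation}
-Q_qQ_j\,\tau_j^{2\eta}\Big[h(\xi_j)-\frac1{4\eta^2}\Big],\qquad \xi_j=\frac{2p\cdot u_j}{p\cdot n_j}=\frac{p\cdot k_j}{p\cdot q_j}.
\label{eq:initial}
\end{equation}
For the antiquark the sign is reversed, and $\xi_j$ is replaced by $\bar\xi_j=\bar p\cdot k_j/\bar p\cdot q_j$.

The exchange between lines 1 and 2 depends on the four invariants
\begin{equation}
g=-u_1\cdot u_2-\ri0,\quad c_1=-n_1\cdot u_2-\ri0,\quad c_2=-n_2\cdot u_1-\ri0,\quad\chi=-n_1\cdot n_2-\ri0 .
\label{eq:invariants}
\end{equation}
With $Z(s_1,s_2)=s_1^2+2gs_1s_2+s_2^2$, the squared distance between $s_1u_1+\lambda n_1$ and $s_2u_2+\lambda'n_2$ is
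\begin{equation}
Z(s_1,s_2)+2(s_1+c_1s_2)\lambda+2(s_2+c_2s_1)\lambda'+2\chi\lambda\lambda' .
\label{eq:distance}
\end{equation}
We first take the invariants positive and abbreviate
\begin{equation}
Z=Z(\tau_1,\tau_2),\quad v_1=\tau_1+c_1\tau_2,\quad v_2=\tau_2+c_2\tau_1,\quad \xi=\frac{2v_1v_2}{\chi Z},\quad r_1=\frac1{r_2}=\frac{\tau_2}{\tau_1}.
\end{equation}
The contribution to $\Omega$ is $Q_1Q_2E$, where $E$ has four parts. The ray--ray part is Eq.~\eqref{eq:ray2}. By Eq.~\eqref{eq:ray1}, ray 1 and segment 2 give
\begin{equation}
-\frac{\tau_1^{2\eta}}{2\eta}\int_0^{r_1}\!\rd s\;\frac{c_1\,Z(1,s)^\eta}{1+c_1s},
\end{equation}
and likewise for $1\leftrightarrow2$. The segment--segment part is homogeneous of degree $2\eta$ in $(\tau_1,\tau_2)$, so Euler's relation removes one integration:
\begin{equation}
g\int_0^{\tau_1}\!\rd s_1\int_0^{\tau_2}\!\rd s_2\,Z(s_1,s_2)^{\eta-1}=\sum_{j=1,2}\frac{\tau_j^{2\eta}}{2\eta}\int_0^{r_j}\!\rd s\;g\,Z(1,s)^{\eta-1}.
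\label{eq:SS}
\end{equation}
The four parts add up to
\begin{equation}
E=Z^\eta h(\xi)+\sum_{j=1,2}\frac{\tau_j^{2\eta}}{2\eta}\,\Phi(r_j,c_j),\qquad
\Phi(r,c)=\int_0^r\!\rd s\,Z(1,s)^\eta\Big[\frac g{Z(1,s)}-\frac c{1+cs}\Big].
\label{eq:E}
\end{equation}
The complete function, exact in $\eta$, is therefore
\begin{equation}
\Omega(\eta)=\sum_{j=1,2}\tau_j^{2\eta}\Big\{S-Q_qQ_j\big[h(\xi_j)-h(\bar\xi_j)\big]-\frac{\Phi(r_j,c_j)}{2\eta}\Big\}-Z^\eta h(\xi).
\label{eq:Omega}
\end{equation}

We now continue to physical kinematics. When the four invariants lie in the lower half-plane, the distance \eqref{eq:distance} is positive or has a negative imaginary part, except at the origin. The integrals are therefore analytic there. In this domain we define
\begin{equation}
\ln\xi=\ln2+\ln v_1+\ln v_2-\ln\chi-\ln Z
\end{equation}
with principal logarithms on the right, so that $|\operatorname{Im}\ln\xi|<2\pi$. The functions $\cL_m$ obey $\cL_1=-\ln\xi$ and, for $m\geq2$, $\rd\cL_m=\cL_{m-1}\,\rd\ln(1-\xi)$. They vanish at $\ln\xi=0$, which is the only solution of $\xi=1$ in this strip. They are thus analytic in the strip and given by
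\begin{equation}
\cL_m(\xi)=\Li_m(1-\xi)-(\ln\xi-\operatorname{Ln}\xi)\,\frac{\operatorname{Ln}^{m-1}(1-\xi)}{(m-1)!},
\end{equation}
where $\operatorname{Ln}$ and $\Li_m$ denote principal branches. With this definition Eq.~\eqref{eq:Omega} holds throughout the domain. The physical result is its boundary value \eqref{eq:invariants}.

To expand in $\eta$, we write $Z(1,s)=(s+x)(s+1/x)$, with
\begin{equation}
x=\frac{\beta-1}{\beta+1}+\ri0,\qquad
\frac g{Z(1,s)}=\frac\kappa2\Big[\frac1{s+x}-\frac1{s+1/x}\Big],\qquad\kappa=\frac{1+x^2}{1-x^2}=\frac{1+\beta^2}{2\beta}.
\end{equation}
We use the multiple polylogarithms $G(w_1,\vec w;r)=\int_0^r\rd s\,G(\vec w;s)/(s-w_1)$ with $G(;r)=1$. Since $\ln Z(1,s)=G(-x;s)+G(-1/x;s)$, the shuffle product gives $\Phi=\sum_{m\ge1}\eta^{m-1}\Phi_m$ with
\begin{equation}
\Phi_m(r,c)=\sum_{\vec w\in\{-x,-1/x\}^{m-1}}\Big\{\frac\kappa2\big[G(-x,\vec w;r)-G(-1/x,\vec w;r)\big]-G(-1/c,\vec w;r)\Big\}.
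\end{equation}
The Laurent coefficients of $\Omega=\sum_k\eta^k\,\Omega_k$ are then
\begin{align}
\Omega_k&=\frac12\sum_{m=0}^{k+2}\frac1{(k+2-m)!}\Big[\sum_{j=1,2}\psi_{j,m}\,(2\ln\tau_j)^{k+2-m}+\cL_m(\xi)\,(\ln Z)^{k+2-m}\Big],
\label{eq:Omk}\\
\psi_{j,0}&=\frac12,\qquad \psi_{j,m}=2^{m-1}+Q_qQ_j\big[\cL_m(\xi_j)-\cL_m(\bar\xi_j)\big]-\Phi_m(r_j,c_j)\quad(m\ge1).\nonumber
\end{align}
The double pole cancels, $\Omega_{-2}=0$. For the single pole, the substitution $s\to1/s$ joins the two integrals over $g/Z(1,s)$, so that $\sum_j\Phi_1(r_j,c_j)=-\kappa\ln x-\sum_j\ln(v_j/\tau_j)$. The lifetimes then drop out of the residue:
\begin{equation}
A\equiv\Omega_{-1}=1+\frac12\ln\Big(\!-\frac{2q_1\cdot q_2}{M^2}-\ri0\Big)+\frac\kappa2\ln x-\frac{Q_q}2\sum_{j=1,2}Q_j\ln\frac{\xi_j}{\bar\xi_j}.
\label{eq:A}
\end{equation}

\section{Analytical results}

\subsection{The correction factor}

We set $\tau_1=Ty$ and $\tau_2=T(1-y)$. In this subsection $\Omega$ and $\Omega_k$ are evaluated at $(\tau_1,\tau_2)=(y,1-y)$. By homogeneity, $\hat\Omega(\eta)=\re^{2\eta\ell}\,\Omega(\eta)$ with $\ell=\ln(\ri\mu\re^{\gE}T/2)$. We define
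\begin{equation}
K_y=yK_1+(1-y)K_2,\qquad L_y=\ln\frac{\mu M}{-K_y},\qquad\cI[f]=\int_0^1\!\rd y\,\frac{K_1K_2}{K_y^2}\,f(y),
\end{equation}
so that $\cI[1]=1$. The integral over $T$ in Eq.~\eqref{eq:average} is a Gamma function,
\begin{equation}
\big\langle\re^{2\eta\ell}f(y)\big\rangle=\re^{2\gE\eta}\,\Gamma(2+2\eta)\;\cI\big[\re^{2\eta L_y}f\big].
\label{eq:master}
\end{equation}
The weight in $\cI$ is bounded because $\operatorname{Im}K_y=M\Gamma$. For generic momenta, the terms in Eq.~\eqref{eq:Omk} are singular only at finitely many values of $y$, where they grow at most like powers of logarithms. All integrals below therefore converge at each order in $a$ and $\eps$.

We begin with the sum $F_\gamma$ of all diagrams without closed fermion loops, for which $w=aN(\eps,0)\hat\Omega(\eps)$. Expanding $\re^w$ and applying Eq.~\eqref{eq:master} gives every loop order exactly in $\eps$:
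\begin{equation}
\boxed{\;F_\gamma=\sum_{n\ge0}\frac{\big[a\,\re^{\gE\eps}\,\Gamma(1-\eps)\big]^n}{n!}\;\Gamma(2+2n\eps)\;\cI\big[\re^{2n\eps L_y}\,\Omega(\eps)^n\big].\;}
\label{eq:bare}
\end{equation}
Since $A$ does not depend on the lifetimes, the pole in $w=a(A/\eps+\Omega_0+2A\ell)+\mathcal O(\eps)$ can be taken out of the average. As a power series in $a$,
\begin{equation}
\boxed{\;\lim_{\eps\to0}\re^{-aA/\eps}F_\gamma=\re^{2\gE aA}\,\Gamma(2+2aA)\int_0^1\!\rd y\,\frac{K_1K_2}{K_y^2}\Big(\frac{\mu M}{-K_y}\Big)^{2aA}\re^{a\,\Omega_0}.\;}
\label{eq:allorder}
\end{equation}
Only the function $\Omega_0$, of polylogarithmic weight two, is needed for any number of loops.

To include the fermion loops, we split $\hat\Omega(\eta)=A/\eta+R(\eta)$, where $R(\eta)=\sum_{k\ge0}\eta^k\hat\Omega_k$ and
\begin{equation}
\hat\Omega_0=\Omega_0+2A\ell,\qquad\hat\Omega_1=\Omega_1+2\Omega_0\ell+2A\ell^2,\qquad
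\hat\Omega_2=\Omega_2+2\Omega_1\ell+2\Omega_0\ell^2+\tfrac43A\ell^3 .
\end{equation}
The pole term contributes $A\Delta$ to Eq.~\eqref{eq:w}, where $\Delta$ is independent of all momenta and lifetimes. From Eq.~\eqref{eq:d1}, $N(\eps,0)=1+\frac12\zeta_2\eps^2+\dots$ and $N(\eps,\eps)=1+\frac32\zeta_2\eps^2+\dots$, we find
\begin{equation}
\Delta=\sum_{n\ge0}\frac{d_n\,N(\eps,n\eps)}{(n+1)\eps}=\frac a\eps+a^2b\Big(\frac1{2\eps^2}-\frac5{6\eps}-\frac{14}9\Big)+\dots
\label{eq:Delta}
\end{equation}
In the regular term, $n\eps$ acts as $\partial_L$ on $\aeff$. This term thus equals $N(\eps,\partial_L)R(\eps+\partial_L)\,\aeff$ at $L=0$. As $\aeff$ is finite after charge renormalization, we may set $\eps=0$. With $N(0,\rho)=1+\mathcal O(\rho^3)$ we obtain, through third order in the couplings,
\begin{equation}
w=A\Delta+\hat\Omega_0\,\aeff(0)+\hat\Omega_1\,\aeff'(0)+\hat\Omega_2\,\aeff''(0)+\mathcal O(\eps).
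\label{eq:w3}
\end{equation}
Together with Eq.~\eqref{eq:master}, this expresses the $\mathcal O(\alpha^3)$ and $\mathcal O(\alpha^2\alpha_{\mathrm s})$ terms of $F$ through the massless two-loop photon self-energy. There are no terms of $\mathcal O(\alpha\alpha_{\mathrm s})$ or $\mathcal O(\alpha\alpha_{\mathrm s}^2)$.

We write out the second order, for which $\aeff=a-a^2b\,(L+\frac53)$. The finite remainders are defined by
\begin{equation}
F=\exp\Big\{A\Big[\frac a\eps+a^2b\Big(\frac1{2\eps^2}-\frac5{6\eps}\Big)\Big]\Big\}\,\big[1+aF_1+a^2F_2+\dots\big].
\label{eq:poles}
\end{equation}
For $\eps\to0$, Eq.~\eqref{eq:w3} gives $F_1=\langle\hat\Omega_0\rangle$ and $F_2=\frac12\langle\hat\Omega_0^2\rangle-b\,\langle\hat\Omega_1+\frac53\hat\Omega_0+\frac{14}9A\rangle$. By Eq.~\eqref{eq:master}, the average replaces $\ell$ by $\Lambda_y=L_y+1$, and $\ell^2$ by $\Lambda_y^2+\zeta_2-1$. Hence $F_1=\cI[\Omega_0+2A\Lambda_y]$, and the complete two-loop remainder is
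\begin{equation}
\boxed{\;\begin{aligned}
F_2={}&\tfrac12\,\cI\big[(\Omega_0+2A\Lambda_y)^2\big]+2(\zeta_2-1)A^2\\
&-b\,\Big\{\cI\big[\Omega_1+2\Omega_0\Lambda_y+2A\Lambda_y^2\big]+\tfrac53F_1+\big(2\zeta_2-\tfrac49\big)A\Big\},
\end{aligned}\;}
\label{eq:F2}
\end{equation}
with $\Omega_0$, $\Omega_1$ and $A$ given in Eqs.~\eqref{eq:Omk} and \eqref{eq:A}.

\subsection{Arbitrary number of resonances}

The same integrals describe $R$ resonances that are produced at one vertex and decay directly into massless particles. Let resonance $j$ have mass $M_j$, velocity $u_j$ and $\delta_j=K_j/(2M_j)$. Its decay products $f\in j$ have charges $Q_f$, with $\sum_{f\in j}Q_f=Q_j$, and directions $n_f=q_f/(u_j\cdot q_f)$. The massless particles $i$ at the production vertex have momenta $p_i$ and charges $\tilde Q_i$, counted as outgoing. The current of resonance $j$ is a sum of segment-plus-ray contours with weights $Q_f$. By bilinearity,
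\begin{equation}
\Omega(\eta)=\sum_j\tau_j^{2\eta}\Big\{Q_j^2S+\sum_i\sum_{f\in j}\tilde Q_iQ_f\Big[h(\xi_{if})-\frac1{4\eta^2}\Big]\Big\}+\sum_{j<k}\;\sum_{f\in j,\;f'\in k}Q_fQ_{f'}E_{ff'} .
\label{eq:general}
\end{equation}
Here $E_{ff'}$ is Eq.~\eqref{eq:E} for the lines $(\tau_j,u_j,n_f)$ and $(\tau_k,u_k,n_{f'})$. The argument $\xi_{if}=2p_i\cdot u_j/p_i\cdot n_f$ applies to incoming and outgoing $i$ alike, because the phases from crossing cancel in the ratio.

Up to a single pole that is independent of the lifetimes, the singular part of Eq.~\eqref{eq:general} is that of $\sum_j\tau_j^{2\eta}Q_j\big(\sum_kQ_k+\sum_i\tilde Q_i\big)/(4\eta^2)$. This vanishes by charge conservation. Equations~\eqref{eq:master}--\eqref{eq:w3} therefore hold with $\Gamma(2+\dots)$ replaced by $\Gamma(R+\dots)$ and
\begin{equation}
\cI[f]=\int_{y_j>0}\!\rd^Ry\;\delta\Big(1-\sum_jy_j\Big)\frac{\prod_j\delta_j}{\big(\sum_jy_j\delta_j\big)^R}\,f,\qquad L_y=\ln\frac{\mu}{-2\sum_jy_j\delta_j}.
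\end{equation}
For massless external particles, this extends the one-loop result of Ref.~\cite{DS} to all orders of photon exchange. The statements about $\alpha_{\mathrm s}$ require colourless resonances and decay products.

\subsection{Checks and limiting cases}

The poles of $F$ must equal those of the four-lepton amplitude divided by the on-shell amplitudes. We take the abelian form of the one-loop anomalous dimension for massive and massless legs~\cite{BN} and form the corresponding difference. In units of $a$, the charged-lepton pair contributes $\ln(-2q_1\cdot q_2/\mu^2-\ri0)$, and the W pair $\kappa\ln x$. The two decay dipoles give $2\ln(\mu/M)$, the four W legs give $2$, and the quark dipoles give $-Q_q\sum_jQ_j\ln(\xi_j/\bar\xi_j)$. The sum is $2A$, as required. The term $-5/(6\eps)$ in Eq.~\eqref{eq:poles} corresponds to the known fermion-loop factor $1-\frac53ab$ of this anomalous dimension.

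For a single resonance, Eq.~\eqref{eq:general} becomes $\Omega=-\tau^{2\eta}\sum_{i,f}\tilde Q_iQ_f\,\omega(\xi_{if})$, with
\begin{equation}
\omega(\xi)=S+\frac1{4\eta^2}-h(\xi)=\frac{1-\ln\xi}{2\eta}+1+\frac12\Li_2(1-\xi)+\mathcal O(\eta).
\end{equation}
Since $2\eta^2h(\xi)={}_2F_1(1,-\eta;1-\eta;1-\xi)$, this agrees with the one-loop result in Eq.~(15) of Ref.~\cite{ABGS} to all orders in $\eps$. The factor $\Gamma(1+2n\eps)$ at $n$ loops reproduces the relation between the two-loop and one-loop terms found there,
\begin{equation}
F_\gamma^{(2)}=\frac{\Gamma(1+4\eps)}{2\,\Gamma(1+2\eps)^2}\,\big(F_\gamma^{(1)}\big)^2\qquad(R=1).
\label{eq:iteration}
\end{equation}

The function $E$ can be tested at the crossed point $g=c_1=c_2=1$ with $Q_q=0$. There the two segments join into one straight segment of length $\tau_1+\tau_2$. We have $Z(1,s)=(1+s)^2$, $\xi=2/\chi$ and
\begin{equation}
\Phi(r,1)=\frac{(1+r)^{2\eta-1}-1}{2\eta-1}-\frac{(1+r)^{2\eta}-1}{2\eta}.
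\end{equation}
Equation~\eqref{eq:Omega} indeed collapses to $(\tau_1+\tau_2)^{2\eta}\,\omega(2/\chi)$ for all $\eta$.

The Coulomb singularity provides a test at all loop orders in the physical region. We take $\beta\ll1$ and keep all powers of $\nu=\alpha/(2\beta)$. Only Eq.~\eqref{eq:SS} contains a term in $1/\beta$. It comes from $|s_1-s_2|\sim\beta s_1$, where $Z(s_1,s_2)\simeq(s_1-s_2)^2-4\beta^2s_1^2-\ri0$. Integrating over $s_1-s_2$, and then over $s_1<\tau_{\min}=\min(\tau_1,\tau_2)$, gives
\begin{equation}
\Omega\simeq\frac{\ri\sqrt\pi\,\Gamma(\frac12-\eta)}{4\beta\eta\,\Gamma(1-\eta)}\,(-2\ri\beta\tau_{\min})^{2\eta},\qquad
w\simeq\ri\nu\Big[\frac1{2\eps}+\ln\big(2\beta\mu\re^{\gE}\tau_{\min}\big)\Big].
\end{equation}
The required average is $\langle\tau_{\min}^{\ri\nu}\rangle=\Gamma(1+\ri\nu)\,[-\ri(\delta_1+\delta_2)]^{-\ri\nu}$. The factorizable corrections supply the Sommerfeld factor $\re^{\pi\nu}|\Gamma(1+\ri\nu)|^2$. In total, the cross section is multiplied by
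\begin{equation}
|\Gamma(1+\ri\nu)|^4\,\exp\big[2\nu\arg(K_1+K_2)\big].
\label{eq:Coulomb}
\end{equation}
The non-relativistic Green function gives this factor independently as $|f|^2$, with (Eq.~(2) of Ref.~\cite{FKMS})
\begin{equation}
f=1+\alpha\sqrt{\hat s}\,\varkappa\int_0^1\!\rd t\,\frac{t^{-\alpha\sqrt{\hat s}/(4\varkappa)}}{\varkappa^2(1+t)^2+\mathbf k^2(1-t)^2},\qquad\varkappa=\sqrt{M^2-\hat s/4-\ri M\Gamma},
\end{equation}
where $\mathbf k$ is the off-shell W momentum in the centre-of-mass frame. In the domain of the DPA we have $\varkappa\simeq-\ri M\beta$, and $\varrho=(\varkappa^2+\mathbf k^2)/(4\varkappa^2)\simeq(K_1+K_2)/(8M^2\beta^2)$ is small. Then
\begin{equation}
f\simeq1+\ri\nu\int_0^1\!\rd t\,\frac{t^{-\ri\nu}}{t+\varrho}\simeq\Gamma(1+\ri\nu)\,\Gamma(1-\ri\nu)\,\varrho^{-\ri\nu},
\end{equation}
and $|f|^2$ coincides with Eq.~\eqref{eq:Coulomb}.

We finally turn to high transverse momenta, where the NLO EW corrections of Ref.~\cite{BDJS} are largest. Let $\hat s\to\infty$ at fixed scattering and decay angles. The momentum fractions $z_1=q_1\cdot k_2/k_1\cdot k_2$ and $z_2=q_2\cdot k_1/k_1\cdot k_2$ then stay finite, while $|g|\to\infty$. We have $c_j=2gz_j$, $\chi\simeq4gz_1z_2$ and $\xi_j,\bar\xi_j\to1/z_j$. At fixed lifetimes, $Z\simeq2g\tau_1\tau_2$ and $\xi\to1$. The substitution $\sigma=2gs$ and Eq.~\eqref{eq:h} give
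\begin{equation}
\frac{\Phi(r_j,c_j)}{2\eta}\simeq\frac1{2\eta}\int_0^{2gr_j}\!\rd\sigma\,(1+\sigma)^\eta\Big[\frac1{2(1+\sigma)}-\frac1{\sigma+1/z_j}\Big]\simeq h(1/z_j)-\frac{1+(2gr_j)^\eta}{4\eta^2}.
\end{equation}
The terms containing $g$ cancel against $Z^\eta h(1)$ in Eq.~\eqref{eq:Omega}, which leaves $\Omega\to\sum_j\tau_j^{2\eta}\,\omega(1/z_j)$. This limit is uniform outside intervals of length $|g|^{-1/2}$ at $y=0$ and $y=1$. These intervals do not contribute at any fixed order, because the integrands grow only logarithmically. The two lifetime integrals thus decouple, and Eq.~\eqref{eq:allorder} tends to
\begin{equation}
\prod_{j=1,2}\re^{2\gE aA_j}\,\Gamma(1+2aA_j)\Big(\frac{\mu M}{-K_j}\Big)^{2aA_j}\exp\Big\{a+\frac a2\Li_2\Big(1-\frac1{z_j}\Big)\Big\},\qquad A_j=\frac{1+\ln z_j}2 .
\label{eq:HE}
\end{equation}
No logarithm of $\hat s/M^2$ survives at any order of photon exchange. By Eq.~\eqref{eq:w}, the same holds with fermion loops through third order. This complements the power suppression of the angle-integrated decay--decay interference found in Ref.~\cite{CKSS}.

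The limit \eqref{eq:HE} also shows that the two-loop factor does not follow from the one-loop factor by the known rules. For $b=0$ it gives $F_2-\frac12F_1^2=2\zeta_2(A_1^2+A_2^2)$. Exponentiating the one-loop correction would give zero, and the single-resonance rule \eqref{eq:iteration} would give $2\zeta_2(A_1+A_2)^2$.

\section{Conclusion}

We have calculated the virtual non-factorizable corrections to $q\bar q\to\mathrm{WW}\to4$~leptons to all orders of photon exchange, and completely at two loops. At third order we have reduced them to the massless photon self-energy. Each order is a single integral over the ratio of the two W lifetimes, and the method extends to any number of resonances. The results reproduce the infrared poles, the single-resonance limit and the all-order Coulomb factor. They contain no Sudakov logarithms at high energies.

These results provide one of the two virtual ingredients of an NNLO EW prediction in DPA. They do not yet give a cross section, and we have not evaluated them numerically. A cross section also needs the two-loop on-shell amplitudes in Eq.~\eqref{eq:fact} and the real emission, against which non-factorizable effects cancel in sufficiently inclusive observables~\cite{FKM}. Terms suppressed by $\Gamma/M$ have to be taken from the full lower-order calculations. Finally, the term proportional to $b$ treats each fermion as either massless or decoupled. It therefore does not describe mass effects or hadronic effects in the vacuum polarization at scales of order $\Gamma$.

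\end{document}
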